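\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ot}{\otimes}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Projective tensor products for smash coproducts]
{An elementary construction of projective tensor products for some smash coproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 16E40, 18M05}
\keywords{Hopf algebra; smash coproduct; projective module; tensor product property}

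\begin{abstract}
We give a short proof of a theorem of Plavnik and Witherspoon on the smash
coproduct $K=(A\ot A)\natural k^{\Z_2}$ built from a finite dimensional
nonsemisimple Hopf algebra $A$: The tensor product property fails for $K$, and
there are $K$-modules $M$, $N$ such that $M\ot M$ and $M\ot N$ are projective
although $M$, $N$, and $N\ot M$ are not.
We choose the modules so that $M\ot M$ and $M\ot N$ are complementary summands of
the regular module.
The proof rests on the counit axiom and Maschke's Theorem.
It works over any field and needs no cohomological hypotheses on $A$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group scheme, support varieties detect projectivity and convert tensor
products into intersections~\cite{FP}. The second of these facts is known as the
tensor product property. Together they imply that a module with projective tensor
square is projective, and that projectivity of a tensor product does not depend on the
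order of its factors.

Both conclusions can fail without cocommutativity, as Benson and
Witherspoon~\cite{BW} showed using Hopf algebras built from finite groups.
Plavnik and Witherspoon~\cite[Theorem~3.3]{PW} turned these examples into a
general theorem. They start from a finite dimensional nonsemisimple Hopf algebra $A$
over an algebraically closed field, and assume that $A$ satisfies two finite generation
conditions, (fg1) and (fg2), as well as the tensor product property.
They prove that the property fails for $K=(A\ot A)\natural k^{\Z_2}$, and that $K$ has
modules $M$ and $N$ for which
\begin{itemize}
\item[(1)] $M\ot M$ and $M\ot N$ are projective, and
\item[(2)] none of $M$, $N$, $N\ot M$ is projective.
\end{itemize}
Their proof transfers finite generation from $A$ to $K$, derives a formula for the
variety of a tensor product of $K$-modules, and reads off projectivity from dimensions
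of varieties by a theorem in~\cite{EHTSS}.

The simplest later argument that we know is due to Bergh, Plavnik, and
Witherspoon~\cite[Section~3]{BPW}. It produces a nonprojective object with projective
square in the wider setting of finite tensor categories over a perfect field, and it
dispenses with the tensor product property as a hypothesis.
It still assumes finite generation. Projectivity and nonprojectivity are both
decided there by the K\"unneth formula, combined with results from support variety
theory that characterize projective objects by vanishing of self-extensions.

In this paper we prove (1) and (2) without cohomology.
We take the modules of~\cite{PW} in the case where the
nonprojective $A$-module used to build them is the trivial module.
Then (1) becomes an instance of the counit axiom, which gives explicit isomorphisms
from $M\ot M$ and $M\ot N$ to complementary summands of $K$.
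Statement (2) follows from Maschke's Theorem, because a copy of $A$ over which $K$ is free
acts trivially on all three modules.
The result is Theorem~\ref{thm:main}. It has all the conclusions
of~\cite[Theorem~3.3]{PW}, and assumes neither finite generation, nor the tensor
product property for $A$, nor anything about the field.

The modules themselves are not new. Special cases appear in~\cite[Section~3]{BW},
\cite[Examples~3.6 and~3.7]{PW}, and~\cite[Section~5]{W}, where they are analyzed by
means of varieties, and the unit object is mentioned as a possible starting point
in~\cite{BPW}. Testing projectivity by restriction is also a familiar device; it is
used in place of varieties for one particular crossed coproduct
in~\cite[Example~4.6]{PW}. Our contribution is the observation that for these
modules a direct calculation proves the whole theorem, for every $A$.

Section~\ref{two} contains the definitions. In Section~\ref{three} we prove the
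theorem and give an example involving higher tensor powers.
Section~\ref{four} is a supplement on which the theorem does not depend. There we
recover, by standard arguments, the statements about dimensions of varieties and about
Hopf algebra cohomology that accompany the theorem in~\cite{PW}.

Throughout, $k$ is a field, $\ot=\ot_k$, and algebras (other than cohomology rings) and
their modules are finite dimensional. Modules are left modules.
We write $\Delta(a)=a_1\ot a_2$, with summation understood.

\section{Smash coproducts, trivial modules, and support varieties}\label{two}

Here we fix notation and recall the one fact about Hopf algebras that the proof uses.

\subsection*{The smash coproduct}
Let $A$ be a Hopf algebra, and let $\Z_2=\{1,h\}$ act on the Hopf algebra $A\ot A$ by
$h\cdot(a\ot b)=b\ot a$. Let $p_1$, $p_h$ be the characteristic functions of $1$, $h$ in
the algebra $k^{\Z_2}$ of functions on $\Z_2$.
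Molnar's {\em smash coproduct}~\cite{M}
\[
   K=(A\ot A)\natural k^{\Z_2}
\]
is the Hopf algebra whose underlying algebra is $A\ot A\ot k^{\Z_2}$ and whose
coproduct is
\[
  \Delta(c\natural p_x)=\sum_{yz=x}(c_1\natural p_y)\ot((y^{-1}\cdot c_2)\natural p_z)
  \qquad (c\in A\ot A,\ x\in\Z_2).
\]
For $a\in A$, put $a'=(a\ot 1)\natural 1$ and $a''=(1\ot a)\natural 1$.
Thus $K$ is generated by two commuting copies $A'$ and $A''$ of the algebra $A$ and the
central idempotents $p_1$ and $p_h=1-p_1$. On these generators the coproduct reads
\begin{equation}\label{eqn:coprod}
\begin{aligned}
  \Delta(a')  &= a_1'\,p_1\ot a_2' \ + \ a_1'\,p_h\ot a_2'' ,\\
  \Delta(a'') &= a_1''\,p_1\ot a_2'' \ + \ a_1''\,p_h\ot a_2' ,\\
  \Delta(p_1) &= p_1\ot p_1 \ + \ p_h\ot p_h .
\end{aligned}
\end{equation}

\subsection*{The trivial module}
The following is part of Maschke's Theorem for Hopf algebras~\cite{LS}.
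We include the usual proof.

\begin{lemma}\label{lem:maschke}
If the trivial module $k$ of a Hopf algebra $A$ is projective, then $A$ is semisimple.
\end{lemma}

\begin{proof}
The counit $\varepsilon:A\to k$ splits, so each $A$-module $V\simeq k\ot V$ is a direct
summand of $A\ot V$. The latter is free: The map $a\ot v\mapsto a_1\ot a_2v$ takes
the action on the first factor alone to the diagonal action, and it has inverse
$a\ot v\mapsto a_1\ot S(a_2)v$.
\end{proof}

\subsection*{Support varieties}
Only the definition from~\cite{EHTSS,SS} is needed in the next section.
Let $R$ be a Hopf algebra. Choose a commutative graded subalgebra $H_R^{\bu}$ of its
Hochschild cohomology ring $\HH^{\bu}(R)$ such that $H^0_R$ is all of $\HH^0(R)$, the
center of $R$. For an $R$-module $X$, the functor $-\ot_R X$ induces a homomorphism of
graded algebras
\[
   H^{\bu}_R\longrightarrow \Ext^{\bu}_R(X,X),
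\]
which in degree $0$ sends a central element to its action on $X$.
Let $I(X)$ be the kernel. The {\em support variety} $\V_R(X)$ is the set of maximal
ideals of $H^{\bu}_R$ containing $I(X)$. It is nonempty if $X\neq 0$, since $I(X)$ is
then a proper ideal. The {\em tensor product property} with respect to $H^{\bu}_R$ is
the statement that
\[
   \V_R(X\ot Y)=\V_R(X)\cap\V_R(Y)
\]
for all $R$-modules $X$ and $Y$.

\section{Tensor products of modules for the smash coproduct}\label{three}

In this section we prove the theorem of Plavnik and Witherspoon in the following
stronger form.

\begin{theorem}\label{thm:main}
Let $A$ be any finite dimensional nonsemisimple Hopf algebra over a field $k$, and put
$K=(A\ot A)\natural k^{\Z_2}$. There are $K$-modules $M$ and $N$ with the following
properties.
\begin{itemize}
\item[(i)] $M\ot M\simeq Kp_1$ and $M\ot N\simeq Kp_h$. In particular, these two
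modules are projective.
\item[(ii)] None of $M$, $N$, $N\ot M$ is projective.
\item[(iii)] $\V_K(M\ot M)\neq\V_K(M)$ for every choice of $H^{\bu}_K$. In particular,
the tensor product property fails for $K$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $M$ and $N$ both be the vector space $A$, with
\[
   a'\cdot u=au, \qquad a''\cdot u=\varepsilon(a)u \qquad (a,u\in A).
\]
Let $p_h$ act as the identity on $M$, and let $p_1$ act as the identity on $N$.

(i) Since $p_1M=0$, only the second term in each line of~\eqref{eqn:coprod}
contributes to the action on $M\ot M$ or $M\ot N$. On both modules, therefore,
\begin{align*}
  a'\cdot(u\ot v)  &= a_1u\ot\varepsilon(a_2)v = au\ot v,\\
  a''\cdot(u\ot v) &= \varepsilon(a_1)u\ot a_2v = u\ot av ,
\end{align*}
while $p_1$ acts as $1$ on $M\ot M$ and as $0$ on $M\ot N$.
So the linear bijections $u\ot v\mapsto u'v''p_1$ and $u\ot v\mapsto u'v''p_h$ are
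isomorphisms of $K$-modules $M\ot M\to Kp_1$ and $M\ot N\to Kp_h$. Their targets are
projective since $K=Kp_1\oplus Kp_h$.

(ii) Since $p_hN=0$, only the first terms in~\eqref{eqn:coprod} contribute to the
action on $N\ot M$, and there
\[
  a''\cdot(u\ot v)=\varepsilon(a_1)u\ot\varepsilon(a_2)v=\varepsilon(a)\,u\ot v .
\]
Thus each of $M$, $N$, $N\ot M$ restricts to a nonzero direct sum of copies of the
trivial module of $A''\simeq A$. By Lemma~\ref{lem:maschke}, these restrictions are not
projective. But $K=A\ot A\ot k^{\Z_2}$ is free as a left module over its tensor factor
$A''$, so every projective $K$-module restricts to a projective $A''$-module.

(iii) The central element $p_1$ annihilates $M$, and $1-p_1$ annihilates $M\ot M$.
Hence a maximal ideal in the nonempty set $\V_K(M)$ contains $p_1$, so it does not
contain $1-p_1$, and so it does not lie in $\V_K(M\ot M)$.
\end{proof}

The embedding $a\mapsto a'$ now gives~\cite[Corollary~3.4]{PW}, again without its
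cohomological hypotheses.

\begin{corollary}
Every finite dimensional nonsemisimple Hopf algebra is isomorphic, as an algebra, to a
subalgebra of a finite dimensional Hopf algebra that fails the tensor product property
and has a nonprojective module with projective tensor square.
\end{corollary}

\begin{remark}
The proof of (iii) uses only that varieties defined by Hochschild cohomology separate
blocks, an obstruction already noted in~\cite[Section~3]{BW} and~\cite[Section~4]{W}.
Parts (i) and (ii) give a stronger obstruction. If $\sigma$ is any notion of support
for which $\sigma(X)$ determines whether $X$ is projective, then
$\sigma(M\ot M)\neq\sigma(M)$ and $\sigma(M\ot N)\neq\sigma(N\ot M)$.
Compare~\cite[Section~4.2]{NVY}, and see Theorem~\ref{thm:dim} below.
\end{remark}

The same calculation applies to higher tensor powers. The next example was treated
using varieties in~\cite[Section~3]{BW} when $A$ is the group algebra of a cyclic
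group of prime order, and in~\cite[Example~3.7]{PW} when $A$ is Sweedler's Hopf algebra.

\begin{example}
Let $A$ be a nonsemisimple Hopf algebra and $n\geq 2$. Form the smash coproduct
$K_n=A^{\ot n}\natural k^{\Z_n}$ by the formula in Section~\ref{two}, where a generator
$h$ of $\Z_n$ moves the $i$th copy of $A$ to the $(i+1)$st, with indices taken
modulo~$n$.
Let $M=A$, with $p_h$ acting as the identity, the first copy of $A$ acting by left
multiplication, and the other copies acting by $\varepsilon$.
For $1\leq r\leq n$, the idempotent $p_{h^r}$ acts as the identity on $M^{\ot r}$, and
$c\in A^{\ot n}$ acts as
\[
   c_1\ot (h^{-1}\cdot c_2)\ot\cdots\ot (h^{-(r-1)}\cdot c_r).
\]
By the counit axiom, the $i$th copy of $A$ acts by left multiplication on the $i$th
factor if $i\leq r$, and by $\varepsilon$ if $i>r$.
Hence $M^{\ot n}\simeq K_np_1$ is projective. For $r<n$, restriction to the last copy
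of $A$ shows that $M^{\ot r}$ is not projective.
\end{example}

\section{Finite generation and dimensions of varieties}\label{four}

In this section we assume, as in~\cite{PW}, that $k$ is algebraically closed.
We check that under the finiteness hypotheses made there, the tensor product property
fails even at the level of dimensions, and fails for Hopf algebra cohomology too.
The arguments are known ones, included for completeness.

Let $R$ be a Hopf algebra and $\overline{R}=R/\Jac(R)$. The algebra $H_R^{\bu}$ acts on
$\Ext^{\bu}_R(X,Y)$ through $\Ext^{\bu}_R(X,X)$ by Yoneda composition.
The two hypotheses are:
\begin{itemize}
\item[(fg1)] $H^{\bu}_R$ is a finitely generated algebra.
\item[(fg2)] $\Ext^{\bu}_R(\overline{R},\overline{R})$ is a finitely generated
$H^{\bu}_R$-module.
\end{itemize}
They imply, by induction on composition length, that $\Ext^{\bu}_R(X,Y)$ is finitely
generated over $H^{\bu}_R$ for all modules $X$, $Y$~\cite[Proposition~2.4]{EHTSS}.
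Varieties based on {\em Hopf algebra cohomology} are defined as in Section~\ref{two},
with $\Ext^{ev}_R(k,k)$ and the functor $-\ot X$ in place of $H^{\bu}_R$ and $-\ot_RX$.

\begin{theorem}\label{thm:dim}
In the setting of Theorem~\ref{thm:main}, suppose that $A$ satisfies (fg1) and (fg2).
Then so does $K$. Define varieties of $K$-modules using any $H^{\bu}_K$ that satisfies
these conditions, or using Hopf algebra cohomology. Then the varieties of $M\ot M$ and
$M\ot N$ have dimension $0$, and those of $M$, $N$, and $N\ot M$ have positive dimension.
\end{theorem}

\begin{proof}
For the first statement we follow~\cite[Section~3]{PW}. The even part of $H^{\bu}_A$
is a finitely generated algebra over which $H^{\bu}_A$ is a finitely generated module,
so we may assume that $H^{\bu}_A$ is evenly graded. Since $k$ is algebraically closed,
$\overline{K}=\overline{A}\ot\overline{A}\ot k^{\Z_2}$. The K\"unneth formula, applied
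to a tensor product of bimodule resolutions, gives isomorphisms
\begin{align*}
  \HH^{\bu}(K)&\simeq\HH^{\bu}(A)\ot\HH^{\bu}(A)\ot k^{\Z_2},\\
  \Ext^{\bu}_K(\overline{K},\overline{K})&\simeq
  \Ext^{\bu}_A(\overline{A},\overline{A})\ot
  \Ext^{\bu}_A(\overline{A},\overline{A})\ot k^{\Z_2},
\end{align*}
compatible with the actions. So $K$ satisfies (fg1) and (fg2) with respect to
$C=H^{\bu}_A\ot H^{\bu}_A\ot k^{\Z_2}$.

The algebra $C$ acts on each $\Ext^{\bu}_K(k,Y)$ through $E=\Ext^{ev}_K(k,k)$, so these
are finitely generated $E$-modules. Taking $Y=k$ shows that $E$ is a finitely generated
$C$-module, hence a finitely generated algebra. By the $E$-linear adjunction isomorphism
$\Ext^{\bu}_K(X,Y)\simeq\Ext^{\bu}_K(k,\Hom_k(X,Y))$, every $\Ext^{\bu}_K(X,Y)$ is
finitely generated over $E$.

Now let $H$ be either $E$ or any $H^{\bu}_K$ satisfying (fg1) and (fg2).
By Theorem~\ref{thm:main}(i) and~(ii), it remains to see that the variety of a nonzero
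module $X$ has dimension~$0$ exactly when $X$ is projective
(cf.~\cite[Theorem~2.5]{EHTSS}).
As $H$ is finitely generated, the dimension is $0$ exactly when $H/I(X)$ is finite
dimensional. If $X$ is projective, this holds because $H/I(X)$ embeds in $\End_K(X)$.
Conversely, if it holds, then the finitely generated $H/I(X)$-module
$\Ext^{\bu}_K(X,\overline{K})$ is finite dimensional, so the minimal projective
resolution of $X$ is finite. Finite dimensional Hopf algebras are
self-injective~\cite{LS}, so this resolution splits and $X$ is projective.
\end{proof}

\end{document}
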